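\documentclass[aps,prd,amsmath,amssymb,twocolumn,nofootinbib]{revtex4-1}

\begin{document}

\title{Reconstructing Rotating Black Holes with Flyby Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flyby probes have been proposed as a way to test General Relativity in an interstellar mission to a black hole. The existing analysis covers a non-rotating black hole with one deformation parameter, which it separates from the mass by varying the probe velocity. We show that onboard clocks make this scan unnecessary and allow for both spin and arbitrary deformations. For a smooth stationary and axisymmetric black hole with ordinary capture thresholds, the proper times and azimuthal angles of equatorial flybys at one velocity give the equatorial metric outside the two critical orbits, through an exact inversion formula. A second velocity determines the metric down to the prograde critical orbits, even inside the ergoregion. Near-critical probes alone provide a closed-form null test of the Kerr metric, which measures the Johannsen parameter $\alpha_{13}$ at every subextremal spin. For a $10~M_\odot$ black hole and errors of 1~cm and 33~ps, the idealized uncertainty is about $10^{-6}$ with the spin unknown, ten times smaller than that reported for the velocity scan at zero spin.
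\end{abstract}

\maketitle

\section{Introduction}

Laser-driven sails could bring gram-scale spacecraft to a sizable fraction of the speed of light~\cite{Lubin}, and Bambi has proposed using them to visit the nearest black hole~\cite{Bambi}. The trip would take most of a century, so one would like to know beforehand how much of the geometry the probes could measure. Gao {\it et al.}~\cite{Gao} studied probes placed in orbit. Because braking the spacecraft is very difficult, Fan {\it et al.}~\cite{Fan} then turned to flybys.

Ref.~\cite{Fan} considers a non-rotating black hole deformed by the Johannsen parameter $\alpha_{13}$~\cite{Johannsen}. A swarm of probes locates the critical impact parameter $b_{\rm crit}$ between capture and escape. At one velocity, the effect of $\alpha_{13}$ on $b_{\rm crit}$ can be absorbed into the mass. Comparing two velocities removes this degeneracy and gives a sensitivity of about $10^{-5}$, if $b_{\rm crit}$ is located to 1~cm around a $10~M_\odot$ black hole. The authors also find a nanosecond residual in the proper times at a single velocity, but they base their test on the velocity scan. They note that the test is model-dependent and leave the spin for future work.

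Related reconstruction methods are mostly restricted to static metrics. The energy dependence of the capture threshold has been inverted perturbatively in Refs.~\cite{KG,PO,JL}. The Abel inversion of Herglotz and Firsov~\cite{Herglotz,Firsov} has been applied to light deflection under the condition $g_{tt}g_{rr}=-1$~\cite{GD}. For stationary spacetimes, Mu\~noz-Thon~\cite{MT} proved uniqueness theorems in which timelike scattering data at one energy leave a free function and data at two energies remove it. Those theorems give no inversion formula. They also require a timelike stationary Killing field and a ``simple'' reduced system, which excludes ergoregions and trapped orbits.

In the present work, we treat equatorial flybys of a rotating black hole whose metric functions are arbitrary. Rotation is an obstacle to Abel inversion because prograde and retrograde probes turn at different radii, and we do not know in advance which probes to compare. We find that the proper times answer this question exactly, and the metric then follows in closed form. We also derive a test of the Kerr metric that needs only four near-critical quantities.

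The paper has the following plan. Section~\ref{s-obs} introduces the observables. Section~\ref{s-one} reconstructs the metric from a single velocity, and Section~\ref{s-two} extends the determination inward with a second velocity. Section~\ref{s-deg} treats the degeneracy among mass, spin, and $\alpha_{13}$. Section~\ref{s-c} discusses the results and their limits. The longer derivations are in the appendices.

\section{Flyby Observables}\label{s-obs}

We set $G_{\rm N}=c=1$ and consider a stationary, axisymmetric, and reflection-symmetric spacetime outside its horizon. In terms of the proper radial distance $\rho$, the equatorial line element is
\begin{equation}
ds^2=g_{tt}dt^2+2g_{t\phi}dt\,d\phi+g_{\phi\phi}d\phi^2+d\rho^2 .
\end{equation}
The three coefficients are smooth functions of $\rho$. We assume no field equations, analyticity, or separability. Terms $g_{t\rho}$ and $g_{\phi\rho}$ can be removed by shifting $t$ and $\phi$ by functions of $\rho$, which does not affect the observables below.

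A probe with asymptotic velocity $v$ and signed impact parameter $b$ has specific energy $E=(1-v^2)^{-1/2}$ and specific angular momentum $L=Evb$. With dots for proper-time derivatives,
\begin{gather}
\dot\rho^2=R\equiv-g^{tt}E^2+2g^{t\phi}EL-g^{\phi\phi}L^2-1,\label{eq-R}\\
\dot t=\tfrac12\partial_ER,\qquad \dot\phi=-\tfrac12\partial_LR .\label{eq-dots}
\end{gather}
As in Ref.~\cite{Fan}, we follow each probe between its two crossings of a large matching radius $\rho_{\rm m}$. The elapsed proper time and the signed, unwrapped angle are
\begin{equation}
\Delta\tau(L)=2\int_{\rho_{\rm tp}}^{\rho_{\rm m}}\frac{d\rho}{\sqrt R},\qquad
\Delta\phi(L)=2\int_{\rho_{\rm tp}}^{\rho_{\rm m}}\frac{\dot\phi\,d\rho}{\sqrt R},
\label{eq-data}
\end{equation}
where $\rho_{\rm tp}$ is the turning point. These two functions are our data. Radial distances are always counted from the matching radius.

At fixed $E$, let $L_+(\rho)$ and $L_-(\rho)$ be the angular momenta of the probes that turn at $\rho$ with $\dot\phi>0$ and $\dot\phi<0$. They are simple roots of $R(\rho,L)$. We assume {\it ordinary capture thresholds}: there are critical radii $\rho_{\rm c}^\pm$ such that, for $\rho_{\rm c}^\pm<\rho<\rho'\le\rho_{\rm m}$,
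\begin{equation}
\pm\frac{dL_\pm}{d\rho}>0,\qquad R\big(\rho',L_\pm(\rho)\big)>0 ,
\label{eq-cond}
\end{equation}
with the first inequality valid at $\rho_{\rm m}$ too, and $dL_\pm/d\rho=0$ at $\rho_{\rm c}^\pm$. Thus a closer aim gives a deeper turning point, until the probe approaches a circular orbit. This is the usual setting of zoom-whirl motion~\cite{GK}, and it holds in the Kerr metric for all $E>1$~\cite{BPT}.

We orient $\phi$ so that $\rho_{\rm c}^+\le\rho_{\rm c}^-$ and call the $+$ probes prograde. We write $L_{\rm c}^\pm=L_\pm(\rho_{\rm c}^\pm)$ and $L_{\rm m}^\pm=L_\pm(\rho_{\rm m})$. Both can be read from the data, since $\Delta\tau$ diverges at $L_{\rm c}^\pm$ and vanishes at $L_{\rm m}^\pm$.

In the {\it outer region} $\rho>\rho_{\rm c}^-$, the polynomial $R$ has two roots. Hence $g^{\phi\phi}$ cannot vanish and keeps the positive sign that it has at large radii. We define
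\begin{equation}
W=\frac{1}{\sqrt{g^{\phi\phi}}},\quad C=\frac{L_++L_-}{2},\quad H=\frac{L_+-L_-}{2},
\end{equation}
so that
\begin{equation}
R=\frac{(L_+-L)(L-L_-)}{W^2},\qquad \dot\phi=\frac{L-C}{W^2}.
\label{eq-fact}
\end{equation}
Matching powers of $L$ with Eq.~(\ref{eq-R}) gives the inverse metric, and therefore
\begin{equation}
ds^2=-\frac{W^2(E\,dt-C\,d\phi)^2}{W^2+H^2}+W^2d\phi^2+d\rho^2 .
\label{eq-metric}
\end{equation}

This form shows why clocks are needed. Multiply both $W$ and $d\rho$ by any positive function that equals 1 near the ends of the outer region, keeping $L_\pm$ fixed at each point. The metric changes, but no angle $\Delta\phi(L)$ and no capture threshold does. This is the free function of Ref.~\cite{MT}.

Clocks can also calibrate the impact parameters. Let $I=2\int\sqrt R\,d\rho$. Equations~(\ref{eq-R}) and (\ref{eq-dots}) give $R+1=E\dot t-L\dot\phi$, so $I=E\Delta t-L\Delta\phi-\Delta\tau$, while $dI/dL=-\Delta\phi$. It follows that
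\begin{equation}
d(E\Delta t-\Delta\tau)=L\,d\Delta\phi ,
\end{equation}
which is a form of the first law of scattering~\cite{GLP}. If the coordinate time $\Delta t$ is recorded too, neighboring probes measure their own $L$ wherever $d\Delta\phi/dL\neq0$.

\section{Reconstruction at One Velocity}\label{s-one}

Choose a prograde probe with angular momentum $\ell_+\in(L_{\rm c}^+,L_{\rm m}^+)$ and a retrograde probe with $\ell_-\in(L_{\rm m}^-,L_{\rm c}^-)$. Call their unknown turning radii $\rho_+$ and $\rho_-$. The deeper probe passes through the turning radius of the other, so $\ell_-<\ell_+$ by Eq.~(\ref{eq-fact}). For any measured function $F(L)$, we define
\begin{equation}
\langle F\rangle=\frac{1}{2\pi}\left(\int_{\ell_+}^{L_{\rm m}^+}-\int_{L_{\rm m}^-}^{\ell_-}\right)
\frac{F(L)\,dL}{\sqrt{(L-\ell_+)(L-\ell_-)}} .
\label{eq-br}
\end{equation}

\medskip\noindent
{\bf Result 1.} {\it For each $\ell_-$, the equation
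\begin{equation}
\langle\Delta\tau\rangle=0
\label{eq-pair}
\end{equation}
has exactly one solution $\ell_+$, namely the one with $\rho_+=\rho_-$. Along this curve of solutions, let $U=\langle L\,\Delta\tau\rangle$ and $V=\langle\Delta\phi\rangle$. The metric in the whole outer region is Eq.~(\ref{eq-metric}) with}
\begin{equation}
L_\pm=\ell_\pm,\qquad W^2=\frac{dU}{dV},\qquad d\rho^2=dU\,dV .
\label{eq-inv}
\end{equation}

The derivation uses three integrals. For $L_-<\ell_-<\ell_+<L_+$, let
\begin{gather}
J_p=\left(\int_{\ell_+}^{L_+}-\int_{L_-}^{\ell_-}\right)\frac{L^p\,dL}{\sqrt{\Pi(L)}},\\
\Pi=(L_+-L)(L-L_-)(L-\ell_+)(L-\ell_-).\nonumber
\end{gather}
Each of the two terms is an elliptic integral, but their difference is elementary (Appendix~\ref{a-one}):
\begin{equation}
J_0=0,\qquad J_1=\pi,\qquad J_2=\pi(C+C_\ell),
\label{eq-J}
\end{equation}
where $C_\ell=(\ell_++\ell_-)/2$.

We insert Eq.~(\ref{eq-data}) into Eq.~(\ref{eq-br}) and exchange the order of integration. This is allowed because the integrand for $\Delta\tau$ is positive on each branch, and the other integrands are bounded multiples of it. By Eq.~(\ref{eq-cond}), a radius $\rho>\rho_+$ is visited by the prograde probes with $\ell_+<L<L_+(\rho)$. Likewise, a radius $\rho>\rho_-$ is visited by the retrograde probes with $L_-(\rho)<L<\ell_-$.

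A radius outside both turning points contributes $WJ_0\,d\rho/\pi=0$ to $\langle\Delta\tau\rangle$. Only the layer between the turning points remains. If $\rho_+<\rho_-$, only prograde probes visit this layer, and
\begin{equation}
\langle\Delta\tau\rangle=\frac1\pi\int_{\rho_+}^{\rho_-}\!d\rho\int_{\ell_+}^{L_+(\rho)}\!
\frac{dL}{\sqrt{R\,(L-\ell_+)(L-\ell_-)}}>0 .
\label{eq-layer}
\end{equation}
This holds even if the layer extends below $\rho_{\rm c}^-$. If $\rho_-<\rho_+$, only retrograde probes visit the layer, and the result is negative. Therefore $\langle\Delta\tau\rangle$ has the sign of $\rho_--\rho_+$, which proves the first statement.

Now let $\rho_+=\rho_-=\rho$. The same exchange of integrals gives
\begin{align}
U&=\frac1\pi\int_\rho^{\rho_{\rm m}}WJ_1\,d\rho'=\int_\rho^{\rho_{\rm m}}W\,d\rho',\\
V&=\frac1\pi\int_\rho^{\rho_{\rm m}}\frac{J_1-CJ_0}{W}\,d\rho'=\int_\rho^{\rho_{\rm m}}\frac{d\rho'}{W}.
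\end{align}
Hence $dU=-W\,d\rho$ and $dV=-d\rho/W$, which is Eq.~(\ref{eq-inv}). This completes the derivation.

The data also satisfy an identity that does not depend on the metric. For a matched pair, the kernel of $\langle(L-C_\ell)\Delta\phi\rangle$ is proportional to $J_2-(C+C_\ell)J_1+CC_\ell J_0=0$, so
\begin{equation}
\langle(L-C_\ell)\,\Delta\phi\rangle=0 .
\label{eq-check}
\end{equation}
A violation would point to non-geodesic forces or to a failure of our assumptions, and could not be blamed on a deformation within the class considered here.

The pairing is stable. Suppose that $\Delta\tau(L)$ is measured with an error of at most $\epsilon$, and that we solve Eq.~(\ref{eq-pair}) with the measured values. If both turning points are in the outer region, Appendix~\ref{a-one} gives
\begin{equation}
|\rho_+-\rho_-|\le\frac{\epsilon\,\Lambda}{\pi}\,\frac{\max H}{\min W}.
\label{eq-stab}
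\end{equation}
The extrema are taken between the two radii, and $\Lambda$ grows only logarithmically with the matching radius. The last step, Eq.~(\ref{eq-inv}), requires differentiation, as any Abel inversion does.

For a static black hole, Eq.~(\ref{eq-pair}) gives $\ell_-=-\ell_+$, $W$ is the areal radius, and $V$ is the classical Herglotz-Firsov integral. The rotating formula has a mathematical antecedent too. By Eq.~(\ref{eq-fact}), $\Delta\tau(L)$ is a superposition of arcsine densities on nested intervals. Such superpositions occur for the zeros of orthogonal polynomials and in the continuum limit of the Toda lattice~\cite{KVA,DM}. Equation~(\ref{eq-pair}) is modeled on the conditions that fix the endpoints of an equilibrium measure in that theory~\cite{ST}.

\section{Inner Region and Ergoregion}\label{s-two}

Around a rapidly rotating black hole, prograde probes reach far below $\rho_{\rm c}^-$ and can enter the ergoregion. They have no retrograde partners there. Following the idea of Ref.~\cite{MT}, we supply the missing information with a second energy.

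\medskip\noindent
{\bf Result 2.} {\it Two metrics with ordinary capture thresholds and the same prograde data $\Delta\tau(L)$ and $\Delta\phi(L)$ at two energies $E_1\ne E_2$ coincide at every radius outside both prograde critical orbits. No condition on the sign of $g_{tt}$ is needed.}
\medskip

At one energy, write $\ell=L_+(\rho)$ and $\mu=g^{\phi\phi}$, and let $\nu>0$ be the value of $2\dot\phi$ at the turning point. Then
\begin{equation}
R=(\ell-L)\left[\nu-\mu(\ell-L)\right],\quad \dot\phi=\frac\nu2-\mu(\ell-L).
\label{eq-Rin}
\end{equation}
These expressions are regular at the ergosurface, where $\mu=0$. From the data we form the Abel transform
\begin{equation}
\mathcal A_\tau(\lambda)=\frac1{2\pi}\int_\lambda^{L_{\rm m}^+}\frac{\Delta\tau(L)\,dL}{\sqrt{L-\lambda}},
\end{equation}
and similarly $\mathcal A_\phi$ from $\Delta\phi$. We set $\lambda=\ell(\rho)$, exchange the integrals, and substitute $\ell(\rho')-L=y\sin^2\vartheta$, where $y=\ell(\rho')-\ell(\rho)$. For $i=\tau,\phi$, this gives
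\begin{equation}
\mathcal A_i\big(\ell(\rho)\big)=\int_\rho^{\rho_{\rm m}}K_i\big(y,\nu(\rho'),\mu(\rho')\big)\,d\rho',
\label{eq-A}
\end{equation}
with
\begin{align}
K_\tau&=\frac2\pi\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\nu-\mu y\sin^2\vartheta}},\\
K_\phi&=\frac2\pi\int_0^{\pi/2}\frac{\nu/2-\mu y\sin^2\vartheta}{\sqrt{\nu-\mu y\sin^2\vartheta}}\,d\vartheta .
\end{align}
The kernels are smooth where $\nu>0$ and $\nu-\mu y>0$. The second inequality holds here because $y(\nu-\mu y)=R(\rho',\ell(\rho))>0$. Equation~(\ref{eq-A}) then shows that the $\mathcal A_i$ are smooth on $(L_{\rm c}^+,L_{\rm m}^+]$.

Differentiating Eq.~(\ref{eq-A}) with respect to $\rho$, we obtain
\begin{equation}
X_i\equiv-\mathcal A_i'\big(\ell(\rho)\big)-\int_\rho^{\rho_{\rm m}}\partial_yK_i\,d\rho'
=\frac{K_i|_{y=0}}{d\ell/d\rho}.
\label{eq-X}
\end{equation}
At $y=0$ we have $K_\tau=1/\sqrt\nu$ and $K_\phi=\sqrt\nu/2$. Both $X_i$ are therefore positive, and
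\begin{equation}
\nu=\frac{2X_\phi}{X_\tau},\qquad \frac{d\ell}{d\rho}=\frac{1}{\sqrt{2X_\tau X_\phi}} .
\label{eq-vol}
\end{equation}

One energy thus gives two equations for the three functions $\ell$, $\nu$, and $\mu$. The second energy closes the system algebraically. Let $z=\ell_1-\ell_2E_1/E_2$, where the subscripts label the energies. Since $R+1$ is a quadratic form in $(E,L)$, its value at $(E_1,\ell_1-z)=(E_1/E_2)(E_2,\ell_2)$ is $E_1^2/E_2^2$. Equation~(\ref{eq-Rin}) gives
\begin{equation}
\mu=\frac{1+\nu_1z-E_1^2/E_2^2}{z^2},
\label{eq-mu}
\end{equation}
where $z\neq0$ because $E_1\ne E_2$.

Equations~(\ref{eq-X})--(\ref{eq-mu}) form a closed Volterra system for $(\ell_1,\nu_1,\ell_2,\nu_2)$, which starts from $\ell=L_{\rm m}^+$ at the matching radius. Appendix~\ref{a-two} shows that its solution is unique. The functions $\ell_1$, $\nu_1$, and $\mu$ fix the three coefficients in Eq.~(\ref{eq-R}), and Result~2 follows.

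\section{Mass-Spin-Geometry Degeneracy}\label{s-deg}

We now return to a single velocity and use only near-critical probes, as in Ref.~\cite{Fan}. We treat each sense of rotation separately, with $L>0$ and a signed spin parameter $\chi$. For a black hole with dimensionless spin $a_*$, prograde probes have $\chi=a_*$ and retrograde probes have $\chi=-a_*$.

Let $T=2\pi/\dot\phi$ be the proper period of the critical circular orbit. If $\delta=b/b_{\rm crit}-1$ is small and positive, then (Appendix~\ref{a-three})
\begin{equation}
\Delta\tau=\frac{T}{2\pi}\,\Delta\phi+{\rm const}+O(\delta\ln\delta).
\label{eq-slope}
\end{equation}
Probes with different numbers of whirls therefore measure $T$.

Along the family of critical orbits, $R=\partial_\rho R=0$, so $dL_{\rm c}/dE=\dot t/\dot\phi$. We combine this with $E\dot t-L_{\rm c}\dot\phi=1$ and define $B=L_{\rm c}/E=v\,b_{\rm crit}$. The result is
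\begin{equation}
\frac{T}{2\pi L_{\rm c}}=\frac{d\ln B}{d\ln E}.
\label{eq-scan}
\end{equation}
The whirl period at one velocity thus gives the slope of the capture threshold, which a velocity scan can obtain only as a small difference.

In the Kerr metric, with $w=\sqrt{M/r_{\rm c}}<1$, circular orbits obey~\cite{BPT}
\begin{gather}
E=\frac eD,\quad L_{\rm c}=\frac{Mn}{wD},\quad
\dot t=\frac{1+\chi w^3}{D},\quad \dot\phi=\frac{w^3}{MD},\label{eq-kerr}\\
e=1-2w^2+\chi w^3,\qquad n=1-2\chi w^3+\chi^2w^4,\nonumber\\
D^2=1-3w^2+2\chi w^3 .\nonumber
\end{gather}
Here $e$ and $n$ are positive and $0<D<1$. The measured quantities give $\dot t=1/E+2\pi v\,b_{\rm crit}/T$. Substitution shows that Eq.~(\ref{eq-kerr}) is inverted by
\begin{gather}
D+\frac1D=\frac{\dot t+3E}{2},\qquad w^2=\frac{D(\dot t-E)}{2},\nonumber\\
\hat\chi=\frac{D\dot t-1}{w^3},\qquad \hat M=\frac{T\,w^3}{2\pi D},
\label{eq-hat}
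\end{gather}
taking the root $D<1$. Each sense of rotation yields its own apparent mass and spin. For every Kerr black hole and every velocity,
\begin{equation}
\hat M_+=\hat M_-,\qquad \hat\chi_++\hat\chi_-=0 .
\label{eq-null}
\end{equation}

We must still show that a deformation cannot hide in these relations. In the rotating Johannsen metric with only $\alpha_{13}$ switched on, the equatorial radial equation is~\cite{Johannsen}
\begin{equation}
r^4\dot r^2=\left[(r^2+a^2)hE-aL\right]^2-\Delta_r\left[r^2+(L-aE)^2\right],
\label{eq-joh}
\end{equation}
where $a=\chi M$, $\Delta_r=r^2-2Mr+a^2$, and $h=1+\alpha_{13}M^3/r^3$. Appendix~\ref{a-three} shows that
\begin{equation}
\hat\chi=\chi-k\,\alpha_{13}+O(\alpha_{13}^2),\qquad k=\frac{w\,e\,N}{2(3-2\chi w)},
\label{eq-k}
\end{equation}
with
\begin{equation}
N=4\chi^2w^4n+(1+\chi^2w^4)\,e\left[4(1-v^2)+3v^2\chi w\right].
\label{eq-N}
\end{equation}

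We always have $\chi w>-1/2$. Otherwise $|\chi|<1$ would imply $w>1/2$, and $D^2=1-w^2(3-2\chi w)$ would be negative. The square bracket in Eq.~(\ref{eq-N}) therefore exceeds $4-11v^2/2$. Hence $k>0$ for both senses whenever $v^2\le8/11$, which includes all velocities up to 0.85. The two shifts have the same sign, so they add while the true spin cancels.

\medskip\noindent
{\bf Result 3.} {\it For every $|a_*|<1$ and $0<v\le0.85$, the values of $b_{\rm crit}$ and $T$ for the two senses determine $M$, $a_*$, and $\alpha_{13}$ in a neighborhood of the Kerr solution, and}
\begin{equation}
\alpha_{13}=-\frac{\hat\chi_++\hat\chi_-}{k_++k_-}+O(\alpha_{13}^2).
\label{eq-est}
\end{equation}

Indeed, the map $(M,a_*,\alpha_{13})\mapsto(\hat M_+,\hat\chi_+,\hat\chi_-)$ has Jacobian $-(k_++k_-)\neq0$ at $\alpha_{13}=0$, so the inverse function theorem applies.

At known $v$, the apparent spin $\hat\chi$ depends only on $b_{\rm crit}/T$. Its response is set by (Appendix~\ref{a-three})
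\begin{gather}
\eta\equiv\frac{\partial\ln(b_{\rm crit}/T)}{\partial\chi}=\frac{2w^3e\,(3-2\chi w)}{n\,\kappa},\label{eq-eta}\\
\kappa=-1+6w^2-8\chi w^3+3\chi^2w^4 ,\nonumber
\end{gather}
where $\kappa>0$ because the orbit is unstable. Independent errors $\sigma_b$ and $\sigma_T$ on the four measured quantities give
\begin{equation}
\sigma_{\alpha_{13}}=\frac{1}{k_++k_-}\left[\sum_\pm\frac{1}{\eta_\pm^2}
\left(\frac{\sigma_b^2}{b_{{\rm crit},\pm}^2}+\frac{\sigma_T^2}{T_\pm^2}\right)\right]^{1/2},
\label{eq-sig}
\end{equation}
with no prior knowledge of the mass or the spin.

\begin{table}[t]
\caption{Values of the closed-form expressions at $v=0.3$. The last column combines the two senses and assumes $M=10~M_\odot$ and $\sigma_b=\sigma_T=1$~cm (33~ps).}
\label{t-1}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$a_*$ & sense & $r_{\rm c}/M$ & $b_{\rm crit}/M$ & $T/M$ & $k$ & $\eta$ & $10^6\sigma_{\alpha_{13}}$\\
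\hline
0 & $\pm$ & 3.73 & 13.88 & 20.03 & 0.0676 & 0.635 & 0.98\\
0.5 & $+$ & 2.79 & 11.67 & 10.85 & 0.0778 & 1.26 & 0.95\\
 & $-$ & 4.52 & 15.64 & 29.18 & 0.0646 & 0.420 & \\
0.9 & $+$ & 1.70 & 8.85 & 3.07 & 0.0901 & 5.91 & 0.91\\
 & $-$ & 5.10 & 16.88 & 36.53 & 0.0641 & 0.328 &
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t-1} evaluates these formulas for the benchmark black hole of Ref.~\cite{Fan}. The best velocity pair tabulated there, $v=0.1$ and 0.3, leaves a residual of 1.058~cm for $\alpha_{13}=10^{-5}$. For $\sigma_b=1$~cm, this means $\sigma_{\alpha_{13}}=9.5\cdot10^{-6}$, with the spin fixed to zero and the reference threshold taken as exact. Equation~(\ref{eq-sig}) is about ten times smaller at all three spins, and it includes the errors on all four measurements.

\section{Discussion and Conclusions}\label{s-c}

The mass-geometry degeneracy of flyby experiments is removed by using the probes' clocks. At one velocity, near-critical probes test the Kerr metric through Eq.~(\ref{eq-null}) and measure $\alpha_{13}$ whatever the spin. If the test fails, a swarm spread over all escaping impact parameters gives the actual metric through Eq.~(\ref{eq-inv}), with no choice of parametrization. Equation~(\ref{eq-check}) checks the assumptions of this reconstruction. A second velocity extends the determination to the prograde critical orbits, which for $a_*=0.9$ and $v\approx0.3$ lie inside the ergoregion.

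The numbers in Tab.~\ref{t-1} are idealized, like those with which we compare them. An error of 33~ps on $T$ requires comparable control of the crossing events and, at zero spin, angles accurate to about $2\cdot10^{-7}$~rad. At this level the remainder in Eq.~(\ref{eq-slope}) must be included in the fit. We have taken the probe velocity and the position and motion of the black hole as known, and we have ignored drag. Orbiting probes could do better through long integration times~\cite{Gao}, if they can be decelerated.

The main geometrical restriction is equatorial incidence. It costs nothing for a non-rotating black hole, but for a rotating one it requires a favorable orientation of the spin. Results~1 and 2 also use continuous families of probes, and Result~2 is a uniqueness statement with no closed formula. Inclined arrivals and the reconstruction error of a finite swarm are the natural next problems.

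\appendix

\section{Integrals for the one-velocity inversion}\label{a-one}

Consider the branch of
\begin{equation}
Y(\zeta)=\sqrt{(\zeta-L_+)(\zeta-L_-)(\zeta-\ell_+)(\zeta-\ell_-)}
\end{equation}
that is analytic off the cuts $[L_-,\ell_-]$ and $[\ell_+,L_+]$ and behaves as $\zeta^2$ at infinity. Just above the right cut, $Y=i\sqrt\Pi$. Just above the left cut, $Y=-i\sqrt\Pi$. The signs are reversed below the cuts. Shrinking a large counterclockwise circle onto the cuts gives
\begin{equation}
\oint\frac{\zeta^p\,d\zeta}{Y}=2iJ_p .
\end{equation}
On the circle, $1/Y=\zeta^{-2}+(C+C_\ell)\zeta^{-3}+O(\zeta^{-4})$. The coefficients of $1/\zeta$ in $\zeta^p/Y$ are thus $0$, $1$, and $C+C_\ell$ for $p=0,1,2$. This proves Eq.~(\ref{eq-J}).

For the error bound, let $\rho_{\rm c}^-<\rho_+<\rho_-$; the opposite order is symmetric. In Eq.~(\ref{eq-layer}), both $L-L_-(\rho)$ and $L-\ell_-$ are at most $2H(\rho_-)$. The integral of $[(L_+-L)(L-\ell_+)]^{-1/2}$ over $L$ equals $\pi$. Hence
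\begin{equation}
|\langle\Delta\tau\rangle|\ge\frac{1}{2H(\rho_-)}\int_{\rho_+}^{\rho_-}W\,d\rho .
\end{equation}
If the measured bracket vanishes, the true one is at most $\epsilon\Lambda/2\pi$ in modulus, where
\begin{equation}
\Lambda=\sum_\pm{\rm arcosh}\,\frac{2\,|L_{\rm m}^\pm-C_\ell|}{\ell_+-\ell_-}.
\end{equation}
The two inequalities give Eq.~(\ref{eq-stab}).

\section{Uniqueness for two velocities}\label{a-two}

Take two metrics with the same data, and mark the quantities of the second with a tilde. Fix a compact interval $[\rho_*,\rho_{\rm m}]$ outside the prograde critical orbits of both metrics at both energies. Define
\begin{equation}
\mathcal E(\rho)=\max_{\rho\le\rho'\le\rho_{\rm m}}\sum_{j=1,2}\left(|\ell_j-\tilde\ell_j|+|\nu_j-\tilde\nu_j|\right)(\rho'),
\end{equation}
and $\mathcal I(\rho)=\int_\rho^{\rho_{\rm m}}\mathcal E\,d\rho'$. The functions $\mathcal A_i'$, $\partial_yK_i$, and the right-hand sides of Eqs.~(\ref{eq-vol}) and (\ref{eq-mu}) are the same for both metrics. They are smooth and are evaluated on compact subsets of their domains, so they are Lipschitz there. Below, $\lesssim$ means an inequality up to a constant independent of $\rho$, and we drop the index $j$.

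Equation~(\ref{eq-mu}) gives $|\mu-\tilde\mu|\lesssim\mathcal E$. We also have $|y-\tilde y|\le\mathcal E(\rho')+|\ell-\tilde\ell|(\rho)$. Equation~(\ref{eq-X}) therefore gives
\begin{equation}
|X_i-\tilde X_i|\lesssim|\ell-\tilde\ell|+\mathcal I\lesssim\mathcal E .
\label{eq-g1}
\end{equation}
The two metrics share the value $\ell(\rho_{\rm m})=L_{\rm m}^+$. Integrating the second of Eqs.~(\ref{eq-vol}), we find $|\ell-\tilde\ell|\lesssim\mathcal I$. The first inequality in Eq.~(\ref{eq-g1}) then improves to $|X_i-\tilde X_i|\lesssim\mathcal I$, and the first of Eqs.~(\ref{eq-vol}) gives $|\nu-\tilde\nu|\lesssim\mathcal I$.

Since $\mathcal I$ increases inward, these bounds imply $\mathcal E\lesssim\mathcal I$. Gr\"onwall's inequality yields $\mathcal E=0$, so the metrics agree on the interval. Letting $\rho_*$ decrease, they agree down to the first critical orbit met in either metric. By continuity, $d\ell/d\rho$ vanishes there for the other metric too. The region of agreement is therefore the whole region stated in Result~2.

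\section{Near-critical coefficients}\label{a-three}

We first derive Eq.~(\ref{eq-slope}). Near a nondegenerate unstable orbit, a smooth change of radial variable gives $R=\xi^2-s$, with $s$ proportional to $\delta$ at leading order. Up to a smooth function of $L$, the difference $\Delta\tau-T\Delta\phi/2\pi$ equals
\begin{equation}
\int_{\sqrt s}^{\xi_0}\frac{G(\xi,s)\,d\xi}{\sqrt{\xi^2-s}},
\end{equation}
where $G$ is smooth and contains the factor $1-T\dot\phi/2\pi$. Thus $G(0,0)=0$, and we can write $G=\xi G_1(\xi)+sG_2(\xi,s)$. The second term contributes $O(s\ln s)$. With $u=\sqrt{\xi^2-s}$, the first becomes $\int G_1(\sqrt{u^2+s})\,du$, which differs from its limit by $O(s\ln s)$ as well.

Next, let $\mathcal R$ be the right-hand side of Eq.~(\ref{eq-joh}), and let $j=L-aE$ and $P=r^2E-aj$. On a Kerr circular orbit, Eq.~(\ref{eq-kerr}) gives
\begin{equation}
j=\frac{M(1-\chi w)}{wD},\quad P=\frac{\Delta_r}{D},\quad r^2+j^2=\frac{\Delta_r}{D^2}.
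\end{equation}
At $\alpha_{13}=0$, we then have
\begin{align}
\partial_L\mathcal R&=-2r^2\Delta_r\dot\phi=-\frac{2M\Delta_r}{wD},\\
\partial_{\alpha_{13}}\mathcal R&=\frac{2\Delta_r}{D}\,E\,M^2w^2(1+\chi^2w^4),\\
\partial_a\mathcal R&=2P(2aE-L)-2a(r^2+j^2)+2\Delta_rjE\nonumber\\
&=-\frac{2M\Delta_r}{D^2}\,w(2-\chi w).
\end{align}
Because $\partial_r\mathcal R=0$, a parameter $p$ shifts the threshold at fixed $E$ by $\partial_pL_{\rm c}=-\partial_p\mathcal R/\partial_L\mathcal R$. With $B=Mn/(we)$, we obtain
\begin{align}
q_\alpha&\equiv\frac{\partial\ln B}{\partial\alpha_{13}}=\frac{Mw^3(1+\chi^2w^4)}{B},\\
q_\chi&\equiv\frac{\partial\ln B}{\partial\chi}=-\frac{w^3(2-\chi w)}{n}.
\end{align}
For $\chi=0$, $q_\alpha=w^4(1-2w^2)$, which is the mass-matching coefficient $q$ of Ref.~\cite{Fan}.

By Eq.~(\ref{eq-scan}), the apparent spin is found by matching $d\ln B/d\ln E$, which does not depend on $M$. To first order,
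\begin{equation}
(\hat\chi-\chi)\,\frac{dq_\chi}{dE}=\alpha_{13}\,\frac{dq_\alpha}{dE}.
\end{equation}
Let a prime denote $d/dw$ at fixed $\chi$. The last equation gives $k=-q_\alpha'/q_\chi'$, and Eq.~(\ref{eq-scan}) gives $\eta=-q_\chi'B/B'$. Direct differentiation yields
\begin{equation}
q_\chi'=-\frac{2w^2(3-2\chi w)}{n^2},\qquad \frac{wB'}{B}=\frac{\kappa}{en},
\end{equation}
which proves Eq.~(\ref{eq-eta}), and
\begin{equation}
\frac{wq_\alpha'}{q_\alpha}=\frac{4\chi^2w^4}{1+\chi^2w^4}+\frac{3en-\kappa}{en}.
\end{equation}
Expanding the polynomials and using $D^2=e^2(1-v^2)$, we find
\begin{align}
3en-\kappa&=4D^2+3\chi w\,(e^2-D^2)\nonumber\\
&=e^2\left[4(1-v^2)+3v^2\chi w\right].
\end{align}
Therefore $q_\alpha'=w^3eN/n^2$, and Eq.~(\ref{eq-k}) follows.

\end{document}
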